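\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}

\title{Non-involutive characteristic varieties for Iwasawa algebras}
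\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a uniform Heisenberg pro-$p$ group of dimension $2n+1$, we determine the cones which occur as irreducible components of characteristic varieties of finitely generated modules over its Iwasawa algebra in characteristic $p$. Every irreducible cone of dimension at least $n+1$ occurs, and a smaller one occurs exactly when it lies in the hyperplane defined by the centre. As an application, we show that the analogue of Gabber's involutivity theorem is false for the principal congruence subgroups of $\mathrm{GL}_m(\Z_p)$, $m\geq 4$. It fails even for modules which lift to characteristic zero.
\end{abstract}

\section{Introduction}

We prove that characteristic varieties of modules over Iwasawa algebras need not be involutive. For Heisenberg groups, we show that nothing can replace involutivity: the only restriction on an irreducible component is a bound on its dimension. The proof treats the Iwasawa algebra, away from one hyperplane, as a deformation quantization of an affine space. We then show that the supports of its modules can be moved by polynomial transformations which do not preserve the symplectic form.

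Let $G$ be a uniform pro-$p$ group and $k$ a field of characteristic $p$. The Iwasawa algebra $kG$ is a complete filtered ring whose graded ring is a polynomial algebra equipped with a Poisson bracket. A finitely generated $kG$-module therefore has a characteristic variety. When $k$ is finite, these modules are the duals of the admissible smooth representations of $G$. In characteristic zero, the main property of characteristic varieties is that they are involutive. This was proved by Sato, Kawai and Kashiwara for microdifferential systems \cite{SKK}, and by Gabber for filtered $\mathbb{Q}$-algebras with commutative Noetherian graded ring \cite{Gab}.

In their survey of Iwasawa algebras, Ardakov and Brown recall the role of this theorem for Weyl algebras and ask whether the characteristic variety of an Iwasawa module can be made to carry more information \cite[Question C]{AB}. That question is open-ended. We address two precise forms of it. Is the characteristic variety involutive? If not, which conditions do its components satisfy? For the Weyl algebra in characteristic $p$, involutivity fails for a trivial reason, since the algebra is finite over its centre. Iwasawa algebras behave much more like algebras in characteristic zero, and the best known consequence of involutivity, Bernstein's inequality, does have analogues for them. It was established by Wadsley for Heisenberg groups \cite{Wad} and, after inverting $p$ in $\Z_p[[G]]$, by Ardakov and Wadsley for split semisimple groups \cite{AW2}. Strong restrictions on the characteristic varieties of two-sided ideals were obtained in \cite{AWZ,AW1}. To our knowledge, neither of the two questions had been decided for modules.

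In this paper, we answer the first question negatively, for every prime $p$, and we answer the second one completely for Heisenberg groups (Theorem \ref{thm:main}). We work with modules over a completed quantum torus, subject to a growth condition. Passing to an open subgroup does not change their supports, a feature of Frobenius pairs already exploited in \cite{AWZ,AW1}, but it makes new automorphisms available. We use automorphisms given by $q$-hypergeometric cocycles, of the same shape as the quantum mutations of \cite{FG}. The key observation is that the quotient of two nearby cocycles induces an inseparable transformation which moves one coordinate and not the coordinate that the symplectic form would force to move with it (Proposition \ref{prop:transport}). Together with the obvious transformations, it generates a very large group (Proposition \ref{prop:tame}). A symplectic reduction (Proposition \ref{prop:reduction}) then produces arbitrary varieties. The converse half of Theorem \ref{thm:main} is Wadsley's inequality, stated component by component; we include a proof. As an example, we write down a cyclic module with non-involutive characteristic variety which lifts to characteristic zero (Proposition \ref{prop:example}). Finally, we transfer these results to $\mathrm{GL}_m(\Z_p)$ for $m\geq4$ (Theorem \ref{thm:GL}). We do not treat $m\leq 3$, nor the question of which unions of components occur. Our main theorem should be compared with Deligne's theorem on singular supports of \'etale sheaves on surfaces in characteristic $p$ (see \cite{Bei}), where the dimension is again the only constraint on a component.

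\section{Preliminaries on Iwasawa algebras}

We fix a perfect field $k$ of characteristic $p$ and a power $r\geq 3$ of $p$. For a uniform pro-$p$ group $G$, we denote by $kG=\varprojlim k[G/U]$ its Iwasawa algebra and by $\fm$ the augmentation ideal. If $g_1,\dots,g_d$ is a minimal system of topological generators of $G$, the $\fm$-adic graded ring $\gr kG$ is the polynomial algebra on the symbols of the $g_i-1$ (see \cite[Theorem 7.24]{DDMS}).

\begin{definition}
The characteristic variety $\Ch(M)$ of a finitely generated $kG$-module $M$ is the support of $\gr M=\bigoplus_j\fm^jM/\fm^{j+1}M$. It is a closed cone in $\Spec\gr kG$.
\end{definition}

Assume that every commutator in $G$ is an $r$-th power. This always holds with $r=p$ if $p$ is odd and with $r=4$ if $p=2$. If $ghg^{-1}h^{-1}=u^r$, then
\begin{equation*}
[g-1,h-1]=(u-1)^rhg\in\fm^r .
\end{equation*}
By the Leibniz rule, $[\fm^i,\fm^j]\subset\fm^{i+j+r-2}$. Hence the commutator induces a Poisson bracket of degree $r-2$ on $\gr kG$.

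\begin{definition}
A closed subset of $\Spec\gr kG$ is involutive if its radical ideal $I$ satisfies $\{I,I\}\subset I$.
\end{definition}

\subsection{The deformation quantization attached to the Heisenberg group}

Let $H_n=\Z_p^{n+1}\rtimes\Z_p^n$ be the uniform group with generators $w,x_1,\dots,x_n,y_1,\dots,y_n$, in which
\begin{equation*}
y_ix_i=w^rx_iy_i
\end{equation*}
and all other pairs of generators commute. We write $Z,X_i,Y_i$ for the symbols of $w-1$, $x_i-1$, $y_i-1$. Then $\gr kH_n=k[X,Y,Z]$, we have $\{Y_i,X_i\}=Z^r$, and the other pairs of variables have zero bracket.

\begin{notation}
\begin{enumerate}[(i)]
\item We set $z=w-1$, $\cO=k[[z]]$, $K=k((z))$ and $q=w^r=1+z^r$. The element $q$ is not a root of unity.
\item We denote by $T$ the quantum torus over $K$ with basis $x^ay^b$, $a,b\in\Z^n$, and relations $y_ix_i=qx_iy_i$. We write $T_{\leq L}$ for the span of the monomials with $|a_i|,|b_i|\leq L$ for all $i$.
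\item We set $\xi_i=(x_i-1)/z$ and $\eta_i=(y_i-1)/z$. If $P$ is a power of $p$, then $\eta_i^P=(y_i^P-1)/z^P$.
\item We denote by $A_P\subset T$ the $\cO$-algebra generated by the $\xi_i$ and the $\eta_i^P$, and by $\cA_P$ its $z$-adic completion. We abbreviate $A=A_1$ and $\cA=\cA_1$.
\item We write $\sigma_i$ for conjugation by $y_i$, and $\sigma^b=\prod_i\sigma_i^{b_i}$.
\end{enumerate}
\end{notation}

The relation $y_i^Px_i=q^Px_iy_i^P$ reads
\begin{equation*}
\eta_i^P\xi_i=q^P\xi_i\eta_i^P+z^{rP}\bigl(z^{-P}\xi_i+z^{-1}\eta_i^P+z^{-P-1}\bigr),
\end{equation*}
and $rP\geq P+2$. It follows that the monomials $\xi^a\eta^{Pb}$, $a,b\in\N^n$, form an $\cO$-basis of $A_P$, and that
\begin{equation*}
A_P/zA_P=\cA_P/z\cA_P=k[\xi,\eta^P]
\end{equation*}
is a commutative polynomial ring. In particular $\cA_P$ is Noetherian, and $x_i$ and $y_i^P$ are invertible in it. Moreover $\cA$ is free over $\cA_P$, on either side, with basis the $\eta^b$, $0\leq b_i<P$, because this holds modulo $z$.

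We set $\bA^{2n}=\Spec k[\xi,\eta]$. The morphism $\bA^{2n}\to\Spec k[\xi,\eta^P]$ is finite, flat and a homeomorphism. We use it to identify the two topological spaces.

\section{Lattices of polynomial growth}

\begin{definition}
\begin{enumerate}[(i)]
\item An $\cA_P$-lattice is a finitely generated $\cA_P$-module $N$ without $z$-torsion. We denote by $\supp N\subset\bA^{2n}$ the support of $N/zN$, and we use the same notation for finitely generated $A$-modules.
\item Let $T_{P,\leq L}$ be the span of the monomials $x^ay^{Pb}$ which lie in $T_{\leq L}$. An $\cA_P$-lattice $N$ is \emph{tame of dimension $d$} if $N/zN$ is Cohen--Macaulay with support of pure dimension $d$, and if $N$ has a finite generating set $E$ such that, in $N[1/z]$,
\begin{equation*}
\dim_K T_{P,\leq L}\,E=O(L^d).
\end{equation*}
\end{enumerate}
\end{definition}

\begin{example}\label{ex:linear}
Let $I\subset\{1,\dots,n\}$. The module $\cA/\sum_{i\in I}\cA\eta_i$ is topologically free over $\cO$ on the monomials $\xi^a\eta^b$ with $b_i=0$ for $i\in I$. Its generator is fixed by $y_i$ for $i\in I$. Hence it is a tame lattice of dimension $2n-|I|$, with support $\{\eta_i=0,\ i\in I\}$.
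\end{example}

\begin{lemma}\label{lem:resind}
Restriction from $\cA$ to $\cA_P$ and induction $\cA\otimes_{\cA_P}(\cdot)$ send lattices to lattices with the same support. They preserve tameness of dimension $d$.
\end{lemma}

\begin{proof}
Since $\cA$ is free of finite rank over $\cA_P$, both functors preserve lattices. Modulo $z$, they are the direct and inverse image by a finite flat homeomorphism. They therefore preserve the support and the Cohen--Macaulay property.

Let $b$ range over $\{0,\dots,P-1\}^n$. If $E$ generates $N$ over $\cA$, then $E'=\bigcup_b\eta^bE$ generates it over $\cA_P$, and $T_{P,\leq L}E'\subset T_{\leq L+P}E$. This gives the growth condition for restriction. For induction, it follows from the inclusion $T_{\leq L}\subset\sum_by^b\,T_{P,\leq L+P}$.
\end{proof}

In the next statement, we adjoin $c$ further pairs of variables $x_i',y_i'$, with corresponding coordinates $\xi_i',\eta_i'$. We write $T^+$, $A^+$, $\cA^+$ for the algebras on all $n+c$ pairs. Step (ii) of the proof is a $q$-analogue of Bernstein's estimate for the restriction of a module over the Weyl algebra \cite{Ber}.

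\begin{proposition}\label{prop:reduction}
Let $N$ be a tame $\cA^+$-lattice of dimension $d+c$. Assume that the projection to $\bA^{2n}$ maps $\supp N\cap\{\eta'=0\}$ isomorphically onto a closed subset $W$ of pure dimension $d$. Then there is a finitely generated $A$-module $N_0$ without $z$-torsion such that $W\subset\supp N_0$ and $\dim\supp N_0=d$.
\end{proposition}

\begin{proof}
(i) The elements $\eta_i'$ commute with each other and with $A$. Hence $\overline N=N/\sum_i\eta_i'N$ is an $A$-module. The module $N/zN$ is Cohen--Macaulay, and the equations $\eta'=0$ cut its support in codimension $c$. So the Koszul homology $H_1(\eta';N/zN)$ vanishes. The exact sequence
\begin{equation*}
H_1(\eta';N/zN)\to\overline N\xrightarrow{z}\overline N\to H_0(\eta';N/zN)\to0
\end{equation*}
shows that $\overline N$ has no $z$-torsion, and that $\overline N/z\overline N$ is a finitely generated $k[\xi,\eta]$-module with support $W$.

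Let $E$ be a generating set of $N$ satisfying the growth condition. Since $A^+E$ maps onto $N/zN$, there is a finite set $E'\subset A^+E$ whose image $\overline E\subset\overline N$ generates $\overline N/z\overline N$ over $k[\xi,\eta]$. We still have $\dim_KT^+_{\leq L}E'=O(L^{d+c})$. Set $N_0=A\overline E\subset\overline N$. The map $N_0/zN_0\to\overline N/z\overline N$ is onto, so $W\subset\supp N_0$.

(ii) We show that $\dim_KT_{\leq L}\overline E=O(L^d)$. For $a\in\{0,\dots,L\}^c$, set
\begin{equation*}
C_a=N[1/z]\Big/\sum_i(y_i'-q^{a_i})N[1/z].
\end{equation*}
Then $C_0=\overline N[1/z]$. Since $(y_i'-q^{a_i})x'^a=q^{a_i}x'^a(y_i'-1)$, multiplication by $x'^a$ induces an isomorphism $C_0\simeq C_a$. The powers of $q$ are distinct, so Lagrange interpolation gives polynomials $e_a(y')$, of degree at most $L$ in each variable, such that $e_a(q^{b_1},\dots,q^{b_c})=\delta_{ab}$ for $b\in\{0,\dots,L\}^c$.

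Choose $v_1,\dots,v_s\in T_{\leq L}E'$ whose images form a basis of $T_{\leq L}\overline E\subset C_0$. The elements $e_a(y')x'^av_j$ lie in $T^+_{\leq L}E'$. Their images in $C_b$ vanish for $a\neq b$ and are linearly independent for $a=b$. Hence these elements are linearly independent, and $s(L+1)^c=O(L^{d+c})$.

(iii) Consider the $\cO$-span of the $\xi^a\eta^b\overline E$ with $a_i,b_i\leq L$. It is a free $\cO$-module contained in $T_{\leq L}\overline E$, so its rank is $O(L^d)$. Its image in $N_0/zN_0$ thus has dimension $O(L^d)$ over $k$. Therefore $\dim\supp N_0\leq d$.
\end{proof}

\section{Inseparable changes of coordinates}

Let $\cP=k[\xi^{1/p^\infty},\eta^{1/p^\infty}]$. The automorphisms of $\Spec\cP$ act on the topological space $\bA^{2n}$. By a coordinate we mean one of the $\xi_i$ or $\eta_i$. If $u$ is a coordinate and $F\in\cP$ does not involve $u$, we write $[u;F]$ for the automorphism which adds $F$ to $u$ and fixes the other coordinates.

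\begin{definition}\label{def:Gamma}
We denote by $\Gamma_n$ the group of automorphisms of $\Spec \cP$ generated by
\begin{enumerate}[(a)]
\item the permutations of the pairs $(\xi_i,\eta_i)$ and the map $(\xi_1,\eta_1)\mapsto(\eta_1,-\xi_1)$,
\item the maps $[\eta_1;Q(\xi_1)]$ with $Q\in k[t^{1/p^\infty}]$,
\item if $n\geq2$, the map $[\eta_1;\xi_2^{1/p}]$.
\end{enumerate}
\end{definition}

\subsection{Hypergeometric automorphisms}

Fix a power $P$ of $p$. For a nonzero $g\in K[t]$ and $j\in\Z$, set
\begin{equation*}
g_j(t)=\prod_{0\leq s<j}g(q^{Ps}t)\ \text{ if } j\geq0,\qquad g_j(t)=\prod_{j\leq s<0}g(q^{Ps}t)^{-1}\ \text{ if } j<0.
\end{equation*}
Let $m\in\N^n$ and assume that $g(x^m)\in1+z\cO[\xi]$. Then all the $g(q^{Ps}x^m)$ lie in $1+z\cO[\xi]$ and are units of $\cA_P$. The family $\Phi_b=g_{m\cdot b}(x^m)$, $b\in\Z^n$, satisfies
\begin{equation}\label{eq:cocycle}
\Phi_{b+b'}=\Phi_b\,\sigma^{Pb}(\Phi_{b'}).
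\end{equation}
We call \emph{hypergeometric cocycle} a finite product of such families (with $m\neq0$) and of their inverses. It again satisfies \eqref{eq:cocycle}. We write $\varphi_i$ for its value at the $i$-th basis vector of $\Z^n$.

\begin{lemma}\label{lem:twist}
Let $\Phi$ be a hypergeometric cocycle such that
\begin{equation*}
\varphi_i\equiv1+z^P\lambda_i \pmod{z^{P+1}},\qquad \lambda_i\in k[\xi].
\end{equation*}
Let $\gamma$ be the map which fixes $\xi$ and adds $\lambda_i^{1/P}$ to $\eta_i$ for each $i$. Then for every $\cA$-lattice $N$ there is an $\cA$-lattice with support $\gamma(\supp N)$, which is tame of dimension $d$ if $N$ is.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:resind}, it suffices to prove the statement for $\cA_P$-lattices. By \eqref{eq:cocycle}, the formula
\begin{equation*}
\theta(x^ay^{Pb})=x^a\,\Phi_b\,y^{Pb}
\end{equation*}
defines a morphism of $K$-algebras from the span of these monomials to $\cA_P[1/z]$. We have $\theta(\xi_i)=\xi_i$ and
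\begin{equation*}
\theta(\eta_i^P)=\varphi_i\eta_i^P+z^{-P}(\varphi_i-1)\equiv\eta_i^P+\lambda_i\pmod z.
\end{equation*}
Thus $\theta$ maps $A_P$ into $\cA_P$ and extends by continuity to $\cA_P$. The extension is bijective modulo $z$, hence bijective. Let $N^\theta$ be $N$ with $\cA_P$ acting through $\theta$. It is a lattice with support $\gamma(\supp N)$, and its reduction is Cohen--Macaulay if that of $N$ is.

It remains to check the growth condition. For each pair $(g,m)$ entering $\Phi$, form the product of the $g(q^{Ps}x^m)$ over $|s|\leq(m_1+\dots+m_n)L$, and let $D_L$ be the product of all of these. It is a unit of $\cA_P$. If $|b_i|\leq L$ for all $i$, then $D_L\Phi_b$ is a product of $O(L)$ polynomials in $x$ of bounded degree. Hence there is a constant $C$ such that $D_L\,\theta(T_{P,\leq L})\subset T_{P,\leq CL}$ for $L\geq1$. Since $D_L$ acts bijectively on $N[1/z]$, we get
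\begin{equation*}
\dim_K\theta(T_{P,\leq L})E\leq\dim_KT_{P,\leq CL}E
\end{equation*}
for every finite set $E\subset N$.
\end{proof}

\begin{proposition}\label{prop:transport}
Let $\gamma\in\Gamma_n$ and let $N$ be an $\cA$-lattice. There is an $\cA$-lattice with support $\gamma(\supp N)$, which is tame of dimension $d$ if $N$ is.
\end{proposition}

\begin{proof}
The generators listed in Definition \ref{def:Gamma} have finite order, so it is enough to treat each of them.

(a) The permutations of the pairs $(x_i,y_i)$ and the substitution $x_1\mapsto y_1$, $y_1\mapsto x_1^{-1}$ are automorphisms of $T$ which preserve each $T_{\leq L}$. The latter sends $\xi_1$ to $\eta_1$ and $\eta_1$ to $-x_1^{-1}\xi_1$. They extend to automorphisms of $\cA$ with the required reductions modulo $z$, and we twist $N$ by them.

(b) Choose $P$ such that $\lambda=Q^P$ is a polynomial. Take $g(t)=1+z^P\lambda((t-1)/z)$ and $\Phi_b=g_{b_1}(x_1)$. Then $\varphi_1=1+z^P\lambda(\xi_1)$ and $\varphi_i=1$ for $i>1$. We conclude by Lemma \ref{lem:twist}.

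(c) Take
\begin{equation}\label{eq:key}
P=p^2,\qquad g(t)=1+z^{P-p}(t-1),\qquad \Phi_b=\frac{g_{b_1+pb_2}(x_1x_2^p)}{g_{b_1}(x_1)}.
\end{equation}
Then $\varphi_i=1$ for $i>2$, and
\begin{equation}\label{eq:phi1}
\varphi_1=\frac{g(x_1x_2^p)}{g(x_1)}=1+z^{P-p}(x_2-1)^p\,\frac{x_1}{g(x_1)}.
\end{equation}
Hence $\varphi_1\equiv1+z^P\xi_2^p$ modulo $z^{P+1}$. Since $q^P=1+z^{rP}$, we also have
\begin{equation}\label{eq:phi2}
\varphi_2=\prod_{s=0}^{p-1}g(q^{Ps}x_1x_2^p)\equiv1+z^{p(P-p)}(x_1x_2^p-1)^p\pmod{z^{rP}}.
\end{equation}
Now $p(P-p)\geq P$, and $z$ divides $x_1x_2^p-1$. Hence $\varphi_2\equiv1$ modulo $z^{P+1}$. Lemma \ref{lem:twist} applies with $\lambda_1=\xi_2^p$ and $\lambda_i=0$ for $i>1$, which gives $\gamma=[\eta_1;\xi_2^{1/p}]$.
\end{proof}

\subsection{The size of the group $\Gamma_n$}

The following computation with commutators is in the spirit of Derksen's theorem on generators of the tame automorphism group (see \cite[Ch.~5]{vdE}).

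\begin{proposition}\label{prop:tame}
Let $u$ and $v$ be two distinct coordinates.
\begin{enumerate}[(i)]
\item For every $Q\in k[t^{1/p^\infty}]$, we have $[u;Q(v)]\in\Gamma_n$. In particular $\mathrm{SL}_{2n}(k)\subset\Gamma_n$.
\item Assume that $k\neq\F_p$. If $F\in\cP$ involves neither $u$ nor $v$, then $[u;F]\in\Gamma_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $u$ and $v$ belong to the same pair, then $[u;Q(v)]$ is conjugate to a generator of type (b) by generators of type (a). Otherwise, conjugating in the same way, we may assume that $u=\eta_1$ and $v=\eta_2$. Set $\tau=[\eta_1;\xi_2^{1/p}]$ and $\beta=[\xi_2;Q(\eta_2)^p]$. Both lie in $\Gamma_n$, and
\begin{equation*}
\beta^{-1}\circ\tau\circ\beta=[\eta_1;\xi_2^{1/p}+Q(\eta_2)].
\end{equation*}
Composing with $\tau^{-1}$ gives $[\eta_1;Q(\eta_2)]$.

(ii) Let $\cP_0\subset\cP$ be the subring of elements involving neither $u$ nor $v$. Let $\cS'$ be the set of $F\in\cP_0[v^{1/p^\infty}]$ such that $[u;cF]\in\Gamma_n$ for all $c\in k$, and set $\cS=\cS'\cap\cP_0$. These are $k$-vector spaces. By (i), $\cS'$ contains $k[v^{1/p^\infty}]$, and $\cS$ contains $1$ and the coordinates other than $u$ and $v$.

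By (i) again, $\Gamma_n$ contains the map $(u,v)\mapsto(v,-u)$. So $[v;F]\in\Gamma_n$ for $F\in\cS$. Conjugating by this element, we see that $\cS'$ is stable under the substitution $v\mapsto v+F$. Let $F,F'\in\cS$. Starting from $v^{1/p}$, we find that $F^{1/p}\in\cS$. Starting from $v^{p+1}$, we find that $\cS$ contains
\begin{equation*}
(v+F+F')^{p+1}-(v+F)^{p+1}-(v+F')^{p+1}+v^{p+1}=F^pF'+FF'^p.
\end{equation*}
Replace $F$ by $cF$ with $c\in k\setminus\F_p$, and subtract $c$ times the original expression. This gives $(c^p-c)F^pF'\in\cS$, hence $F^pF'\in\cS$. Applying this to $F^{1/p}$, we get $FF'\in\cS$. Thus $\cS$ is a subalgebra of $\cP_0$ which is stable under $p$-th roots and contains the coordinates. Therefore $\cS=\cP_0$.
\end{proof}

\section{From lattices to modules over the Iwasawa algebra}

We identify $\bA^{2n}$ with the hyperplane $\{Z=1\}$ of $\Spec k[X,Y,Z]$ by setting $\xi=X$ and $\eta=Y$. The irreducible components of a closed cone which are not contained in $\{Z=0\}$ correspond bijectively to the components of its intersection with $\bA^{2n}$. The dimension drops by one in this correspondence.

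\subsection{Dehomogenization}

\begin{proposition}\label{prop:dehom}
\begin{enumerate}[(i)]
\item For every finitely generated $kH_n$-module $M$, there is an $\cA$-lattice with support $\Ch(M)\cap\bA^{2n}$.
\item For every finitely generated $A$-module $N_0$ without $z$-torsion, there is a finitely generated $kH_n$-module $M$ such that $\Ch(M)\cap\bA^{2n}=\supp N_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B\subset kH_n$ be the $\cO$-algebra generated by the $x_i$ and $y_i$. The ordered monomials in the $x_i-1$ and $y_i-1$ form an $\cO$-basis of $B$, so $B$ is also a subalgebra of $A$. Let $\fm_B$ be the ideal of $B$ generated by $z$, the $x_i-1$ and the $y_i-1$. The $\fm_B$-adic graded ring of $B$ is commutative, is generated by $2n+1$ elements, and maps onto $k[X,Y,Z]$. Hence it is equal to $k[X,Y,Z]$, and $B/\fm_B^j=kH_n/\fm^j$ for all $j$.

Let $(R,\mathfrak r)$ be $(B,\fm_B)$ or $(kH_n,\fm)$. For a finitely generated $R$-module $M$, consider the increasing union
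\begin{equation*}
M^\natural=\bigcup_{j\geq0}z^{-j}\mathfrak r^jM\subset M[1/z].
\end{equation*}
It is a module over the ring $R^\natural$. It is the direct limit of the $\mathfrak r^jM$ under multiplication by $z$, and $zM^\natural$ is the direct limit of the submodules $\mathfrak r^{j+1}M$. Since direct limits are exact,
\begin{equation}\label{eq:dehom}
M^\natural/zM^\natural\simeq\varinjlim\,(\gr^jM,\,Z)\simeq\gr M/(Z-1)\gr M.
\end{equation}
Note that $B^\natural=A$.

(i) By \eqref{eq:dehom}, the inclusion $A\subset(kH_n)^\natural$ is an isomorphism modulo $z$. Both rings have no $z$-torsion, so they have the same $z$-adic completion $\cA$. The $z$-adic completion of $M^\natural$ is then an $\cA$-module without $z$-torsion whose reduction is \eqref{eq:dehom}. It is finitely generated by completeness.

(ii) Let $E$ be a finite generating set of $N_0$ and set $M_0=BE$. Then $M_0^\natural=AE=N_0$. The module $M=kH_n\otimes_BM_0$ satisfies $M/\fm^jM=M_0/\fm_B^jM_0$ for all $j$. Hence $\gr M=\gr M_0$, and we conclude by \eqref{eq:dehom}.
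\end{proof}

\subsection{The components of characteristic varieties}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $V\subset\Spec k[X,Y,Z]$ be an irreducible closed cone. The following conditions are equivalent.
\begin{enumerate}[(1)]
\item $V$ is an irreducible component of $\Ch(M)$ for some finitely generated $kH_n$-module $M$.
\item $V\subset\{Z=0\}$ or $\dim V\geq n+1$.
\end{enumerate}
\end{theorem}

We begin with the lower bound on the dimension, which is a local form of the inequality of \cite{Wad}.

\begin{lemma}\label{lem:bernstein}
Every irreducible component of the support of an $\cA$-lattice has dimension at least $n$.
\end{lemma}

\begin{proof}
Let $N$ be a lattice and let $W$ be a component of $\supp N$ of dimension $d<n$. Some $d$ coordinates form a transcendence basis of the function field of $W$. By Propositions \ref{prop:transport} and \ref{prop:tame} (i), we may assume that they are $\xi_1,\dots,\xi_d$. Choose a closed point of $W$ which lies on no other component and at which the projection $\xi\colon W\to\bA^n$ is quasi-finite. After a finite extension of $k$, this point is rational. Since $\Gamma_n$ contains the translations, we may assume that it is the origin.

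The ideal $\fn=(z,\xi,\eta)$ of $\cA$ is generated by a centralizing sequence, so it has the Artin--Rees property \cite[Theorem 4.2.7]{MR}. Hence the $\fn$-adic completion $\widehat N$ has no $z$-torsion, and $\widehat N/z\widehat N$ is the completion of $N/zN$ at the origin. The latter is nonzero, of dimension $d$, and finite over $k[[\xi]]$. It follows that $\widehat N$ is a finite module of dimension $d+1$ over the commutative ring $S=k[[z,\xi]]$. As $\dim S=n+1$, its annihilator $I\subset S$ is nonzero. Since $y_i$ acts bijectively and $\sigma_i$-semilinearly on $\widehat N$, the ideal $I$ is stable under $\sigma_i$.

No power of $z$ lies in $I$. So there is a prime $\mathfrak p\supset I$ with $z\notin\mathfrak p$ and $\dim S/\mathfrak p=1$. The ring $S/\mathfrak p$ is finite over $\cO$, and embeds in the valuation ring $\cO'$ of a finite extension of $K$. Let $\alpha_i$ be the image of $\xi_i$ in $\cO'$. Every $f\in I$ vanishes at $\alpha$, hence at all the points with coordinates
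\begin{equation*}
\xi_i=\frac{q^{b_i}(1+z\alpha_i)-1}{z},\qquad b\in\N^n.
\end{equation*}
These points form a product of $n$ infinite subsets of the maximal ideal of $\cO'$. By Weierstrass preparation, a nonzero power series in one variable over $\cO'$ has finitely many zeros in this ideal. By induction on $n$ we get $f=0$. Thus $I=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication $(1)\Rightarrow(2)$ follows from Proposition \ref{prop:dehom} (i) and Lemma \ref{lem:bernstein}. We prove the converse.

(i) Assume that $V\subset\{Z=0\}$. The ring $kH_n/(z)$ is the commutative power series ring in the $x_i-1$ and $y_i-1$. Its quotient by the homogeneous equations of $V$ has characteristic variety $V$.

(ii) Assume now that $V_1=V\cap\bA^{2n}$ is nonempty, of dimension $d\geq n$. It suffices to find $M$ such that $\Ch(M)\cap\bA^{2n}$ contains $V_1$ and has dimension $d$. For this we may replace $k$ by a finite extension and restrict scalars at the end. So we assume that $k\neq\F_p$.

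Set $c=2n-d$, so that $c\leq n$. Choose $f_1,\dots,f_c\in k[\xi,\eta]$ whose zero set $W$ contains $V_1$ and has pure dimension $d$. Adjoin $c$ pairs of variables as in Proposition \ref{prop:reduction}. By Example \ref{ex:linear}, the linear subspace
\begin{equation*}
\{\eta_1=\dots=\eta_c=0,\ \eta_1'=\dots=\eta_c'=0\}\subset\bA^{2(n+c)}
\end{equation*}
is the support of a tame $\cA^+$-lattice of dimension $2n=d+c$. Apply first the maps $[\eta_i;\xi_i']$ and then the maps $[\eta_i';f_i]$, for $1\leq i\leq c$. They belong to $\Gamma_{n+c}$ by Proposition \ref{prop:tame}, since $f_i$ involves neither $\eta_i'$ nor $\xi_i'$. Proposition \ref{prop:transport} provides a tame lattice $N$ of dimension $d+c$ with
\begin{equation*}
\supp N=\{\xi_i'=\eta_i,\ \eta_i'=f_i(\xi,\eta),\ 1\leq i\leq c\}.
\end{equation*}
The intersection of this set with $\{\eta'=0\}$ projects isomorphically onto $W$. By Proposition \ref{prop:reduction}, there is a finitely generated $A$-module without $z$-torsion whose support contains $W$ and has dimension $d$. Proposition \ref{prop:dehom} (ii) turns it into the required $kH_n$-module.
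\end{proof}

\begin{remark}
For every $n\geq2$, the linear subspace $\{X_1=Y_1=0\}$ is thus a component of a characteristic variety, although $\{Y_1,X_1\}=Z^r$ does not vanish on it.
\end{remark}

\subsection{An example: the case of $H_2$}

The cocycle \eqref{eq:key} gives a module whose characteristic variety can be computed entirely, and it makes sense in characteristic zero. In this subsection, $k=\F_p$.

\begin{proposition}\label{prop:example}
There is a cyclic $\Z_p[[H_2]]$-module $\widetilde M$ without $p$-torsion such that
\begin{equation*}
\Ch(\widetilde M/p\widetilde M)=\{Y_2=0,\ Y_1^p=Z^{p-1}X_2\}.
\end{equation*}
This variety is irreducible and is not involutive.
\end{proposition}

\begin{proof}
Let $\Lambda=\Z_p[[z,x_1-1,x_2-1]]$ be the Iwasawa algebra of the abelian normal subgroup generated by $w,x_1,x_2$. The formulas \eqref{eq:key}, with $z=w-1$ and $q=w^r$, define units $\Phi_b$ of $\Lambda$ which are congruent to $1$ modulo the maximal ideal and satisfy \eqref{eq:cocycle}. Hence the operators $\varphi_1\sigma_1^P$ and $\varphi_2\sigma_2^P$ on $\Lambda$ commute. They act trivially on the graded ring of the local ring $\Lambda$, so they define a continuous action of $\Z_p^2$. Letting $y_i^P$ act by $\varphi_i\sigma_i^P$, we make $\Lambda$ into a module over the open subgroup $H'$ generated by $w,x_1,x_2,y_1^P,y_2^P$. Set
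\begin{equation*}
\widetilde M=\Z_p[[H_2]]\otimes_{\Z_p[[H']]}\Lambda.
\end{equation*}
This module is generated by $e=1\otimes1$ and is free of rank $P^2$ over $\Lambda$.

In $M=\widetilde M/p\widetilde M$, we have $(y_i-1)^Pe=(\varphi_i-1)e$. The formulas \eqref{eq:phi1} and \eqref{eq:phi2} hold in $\Lambda/p\Lambda$. They show that $\varphi_1-1$ has symbol $Z^{P-p}X_2^p$, and that $\varphi_2-1\in\fm^{P+1}$. Hence the cyclic module $\gr M$ is killed by
\begin{equation*}
Y_1^P-Z^{P-p}X_2^p=(Y_1^p-Z^{p-1}X_2)^p\qquad\text{and}\qquad Y_2^P.
\end{equation*}
So $\Ch(M)$ is contained in the variety of the statement, and $\gr M$ is finite over $\F_p[Z,X_1,X_2]$. The $\fm$-adic filtration of $M$ is therefore a good filtration over $\Lambda/p\Lambda$. Since $M$ is free over this ring, $\dim\Ch(M)=3$. The ideal $(Y_2,\,Y_1^p-Z^{p-1}X_2)$ is prime and defines a variety of dimension $3$, which must then be equal to $\Ch(M)$. Finally,
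\begin{equation*}
\{Y_2,\,Y_1^p-Z^{p-1}X_2\}=-Z^{r+p-1}
\end{equation*}
does not belong to this ideal.
\end{proof}

\section{The involutivity problem for congruence subgroups}

In this section, we pass from Heisenberg groups to general linear groups by induction. We need the following standard lemma.

\begin{lemma}\label{lem:induction}
Let $H$ be a closed uniform subgroup of a uniform group $G$. Assume that a minimal system of generators of $H$ extends to one of $G$. Then, for every finitely generated $kH$-module $M$, the variety $\Ch(kG\otimes_{kH}M)$ is the inverse image of $\Ch(M)$ under the linear projection $\Spec\gr kG\to\Spec\gr kH$.
\end{lemma}

\begin{proof}
Lift a graded free resolution of $\gr M$ to a resolution $F_\bullet$ of $M$ by filtered free modules of finite rank, with $F_0$ generated in degree $0$. The ring $\gr kG$ is a polynomial algebra over $\gr kH$. Hence the complex $\gr(kG\otimes_{kH}F_\bullet)=\gr kG\otimes_{\gr kH}\gr F_\bullet$ is exact in positive degrees. By completeness, the differentials of $kG\otimes_{kH}F_\bullet$ are strict. It follows that $\gr(kG\otimes_{kH}M)=\gr kG\otimes_{\gr kH}\gr M$.
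\end{proof}

Let $G=1+r\,\mathrm{M}_m(\Z_p)$. This group is uniform, and its commutators lie in $1+r^2\mathrm{M}_m(\Z_p)$, which is the set of its $r$-th powers. With $E_{ab}$ the elementary matrices, the elements $1+rE_{ab}$ form a minimal system of generators. For $n\leq m-2$, the elements
\begin{equation*}
y_i=1+rE_{1,i+1},\qquad x_i=1+rE_{i+1,m}\quad(1\leq i\leq n),\qquad w=1+rE_{1,m}
\end{equation*}
generate a closed subgroup isomorphic to $H_n$, and $\gr kH_n$ is a Poisson subalgebra of $\gr kG$.

\begin{theorem}\label{thm:GL}
Let $m\geq4$ and $G=1+r\,\mathrm{M}_m(\Z_p)$.
\begin{enumerate}[(i)]
\item There is a cyclic $\Z_p[[G]]$-module without $p$-torsion whose reduction modulo $p$ has a characteristic variety which is irreducible, of codimension $2$, and not involutive.
\item Let $V\subset\Spec\gr kH_{m-2}$ be any irreducible closed cone of dimension at least $m-1$. Then the inverse image of $V$ in $\Spec\gr kG$ is an irreducible component of the characteristic variety of a finitely generated $kG$-module.
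\end{enumerate}
\end{theorem}

\begin{proof}
(i) Induce the module $\widetilde M$ of Proposition \ref{prop:example} from $H_2$ to $G$. The result is cyclic, and it has no $p$-torsion because $\Z_p[[G]]$ is flat over $\Z_p[[H_2]]$. By Lemma \ref{lem:induction}, the characteristic variety of its reduction is defined by the prime ideal $(Y_2,\,Y_1^p-Z^{p-1}X_2)$ of $\gr\F_pG$. The bracket of the two generators is $-Z^{r+p-1}$, which is not in this ideal.

(ii) Apply Theorem \ref{thm:main} with $n=m-2$, and then Lemma \ref{lem:induction}.
\end{proof}

\end{document}
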